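\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\len}{length}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sHom}{\mathcal{H}om}
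\newcommand{\sExt}{\mathcal{E}xt}

\title[Stability conditions on irregular surfaces and quotients]{On stability conditions on irregular surfaces and on quotients by $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Li and Zhao asked whether a smooth projective variety with non-finite Albanese morphism always carries a non-geometric Bridgeland stability condition. We show that the answer is negative in every dimension at least two. For an irregular complex surface we prove that all numerical stability conditions are geometric if and only if the surface contains no smooth rational curve. By induction and restriction along a $p$-group in characteristic $p$, we obtain counterexamples whose Albanese variety is trivial. We also prove a conjecture of Kimura, Koshio, Kozakai, Minamoto and Mizuno on stability conditions over modular skew group algebras, together with its variant for varieties.
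\end{abstract}
\maketitle

\section{Introduction}

Bridgeland \cite{Br} attached to a triangulated category a complex manifold of stability conditions. For the derived category of a smooth projective variety $X$, a stability condition is called \emph{geometric} if the skyscraper sheaves $\cO_x$ are all stable of the same phase. On a complex surface the geometric stability conditions are completely understood \cite{De}, and they form a contractible space \cite{Re}. It is much harder to control the whole manifold, since it may have components unrelated to any known construction. For curves of positive genus there are no such components \cite{Ma}. The following result extends this to higher dimensions.

\begin{proposition}[{\cite[Theorem 1.1]{FLZ}}]\label{prop:FLZ}
If the Albanese morphism of a smooth projective complex variety $X$ is finite, then every numerical stability condition on $X$ is geometric.
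\end{proposition}

\noindent Fu, Li and Zhao asked about the converse \cite[Question 1.3]{FLZ}:

\medskip
\noindent\textit{If the Albanese morphism of $X$ is not finite, does $X$ always carry a non-geometric stability condition?}
\medskip

\noindent The answer is affirmative for surfaces containing a smooth rational curve of negative self-intersection \cite{To,TX}. In the other direction, Dell \cite{De} found surfaces with non-finite Albanese morphism, including the bielliptic ones, for which \emph{one connected component} of the stability manifold consists of geometric stability conditions. Dell--Heng--Licata \cite{DHL} extended this to quotients by non-abelian groups. These results leave the other components undetermined, and to our knowledge the question has remained open.

Our starting point is an idea of Koshio--Kozakai \cite{KK} in modular representation theory. Let $N$ be a normal subgroup of a finite group, with quotient a $p$-group $G$, and work in characteristic $p$. Since $kG$ is local, $\Ind\Res E\cong kG\otimes E$ is an iterated extension of copies of $E$. They combine this fact with Frobenius reciprocity, Mackey's formula and Green's theorem to transport the Hom-vanishing conditions of $\tau$-tilting theory between the two groups. We transport instead the Hom-vanishing which defines a Harder--Narasimhan filtration. This applies to every stability condition, whichever component it lies in.

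To state our results, let $k$ be an algebraically closed field of characteristic $p\geq0$. A \emph{$p$-covering} of $X$ is a connected finite \'etale Galois covering $\widetilde X\to X$ whose group is a $p$-group. The identity is a $p$-covering, and it is the only one if $p=0$.

\begin{theorem}\label{thm:surface}
Let $X$ be a smooth projective surface having a $p$-covering $\widetilde X$ with $\dim\Alb(\widetilde X)>0$.
\begin{enumerate}
\item If $x\in X$ lies on no smooth rational curve, then $\cO_x$ is stable for every locally finite stability condition on $X$.
\item If $X$ contains no smooth rational curve, then every numerical stability condition on $X$ is geometric.
\end{enumerate}
\end{theorem}

Singular rational curves are allowed here. Together with known constructions, this decides the question for each irregular complex surface. We write $\Stab_{\mathcal N}(X)$ for the manifold of numerical stability conditions with the support property.

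\begin{corollary}\label{cor:complex}
Let $X$ be a smooth projective complex surface with $H^1(X,\cO_X)\neq0$. Every element of $\Stab_{\mathcal N}(X)$ is geometric if and only if $X$ contains no smooth rational curve. In this case $\Stab_{\mathcal N}(X)$ is connected and contractible.
\end{corollary}

In particular, every bielliptic surface gives a negative answer. The next theorem gives negative answers in all higher dimensions (Example \ref{ex:bielliptic}).

\begin{theorem}\label{thm:higher}
Let $X$ be a smooth projective variety containing no rational curve. Assume that the Albanese morphism of some $p$-covering of $X$ has fibres of dimension at most one. Then every $\cO_x$ is stable for every locally finite stability condition on $X$. If $k=\mathbb C$, every element of $\Stab_{\mathcal N}(X)$ is geometric.
\end{theorem}

In positive characteristic the Albanese morphism can even be constant.

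\begin{theorem}[See Example \ref{ex:trivial}]\label{thm:trivial}
If $p>0$, there is a smooth projective surface over $k$ with trivial Albanese variety on which every numerical stability condition is geometric.
\end{theorem}

Finally, we compare the entire stability manifolds of a category $\cD$ with an action of a finite group $G$ and of its equivariant category $\widetilde\cD$ (see Section \ref{subsec:ind}). When $p\nmid|G|$, such comparisons are due to Polishchuk \cite{Po}, Macr\`i--Mehrotra--Stellari \cite{MMS} and Dell--Heng--Licata \cite{DHL}. Kimura--Koshio--Kozakai--Minamoto--Mizuno \cite[Section 1.2]{KKKMM} conjectured that the assumption on $p$ is unnecessary for skew group algebras, and proposed the variant for varieties. We confirm both statements.

\begin{theorem}\label{thm:transfer}
For every finite group $G$ and every $p$, restriction and induction give mutually inverse homeomorphisms
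\[
\Stab_G(\cD)\cong\Stab_{\md G}(\widetilde\cD).
\]
If $G$ is a $p$-group, then the right-hand side is the whole of $\Stab(\widetilde\cD)$.
\end{theorem}

The proofs use several further ideas from the literature. The triangles which we call cuts were studied on curves in \cite{GKR}. Invariance under $\Pic^0$ is the method of \cite{FLZ}, and our version of it follows the semicontinuity argument of Kawatani--Okawa \cite{KO}. Okawa \cite{Ok} and Pirozhkov \cite{Pi} used related arguments along curves to study semiorthogonal decompositions. The proof of Theorem \ref{thm:transfer} uses Polishchuk's method of inducing t-structures. The main additional ingredient is Proposition \ref{prop:smooth}, which rules out singular curves.

Throughout, varieties are irreducible, points are closed, and $D^b(X)=D^b(\coh X)$. The support of a complex is the union of the supports of its cohomology sheaves $H^j$. A curve is \emph{rational} if it is irreducible with normalization $\mathbb P^1$.

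Section \ref{sec:stab} recalls stability conditions and induction functors. Section \ref{sec:sky} studies the triangles which can destabilize a skyscraper sheaf. We prove the main theorems in Section \ref{sec:proof} and give examples in Section \ref{sec:ex}.

\section{Preliminaries for stability conditions}\label{sec:stab}

\subsection{Stability conditions}

\begin{definition}[{\cite{Br}}]
A \emph{stability condition} $\sigma=(Z,\cP)$ on a triangulated category $\mathcal T$ consists of a homomorphism $Z\colon K_0(\mathcal T)\to\mathbb C$ and full additive subcategories $\cP(\phi)$, $\phi\in\mathbb R$, such that:
\begin{enumerate}
\item $Z(E)\in\mathbb R_{>0}e^{i\pi\phi}$ for $0\ne E\in\cP(\phi)$, and $\cP(\phi+1)=\cP(\phi)[1]$;
\item $\Hom(\cP(\phi_1),\cP(\phi_2))=0$ for $\phi_1>\phi_2$;
\item every non-zero object has a finite filtration with non-zero factors in $\cP(\phi_1),\dots,\cP(\phi_m)$, where $\phi_1>\dots>\phi_m$ (its \emph{HN filtration}).
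\end{enumerate}
\end{definition}

The family $\cP$ is the \emph{slicing}. If one slicing is contained in another, they are equal, by uniqueness of HN filtrations. For an interval $I$, let $\cP(I)$ be the extension closure of the $\cP(\phi)$ with $\phi\in I$. We call $\sigma$ \emph{locally finite} if, for some $\eta>0$, every quasi-abelian category $\cP((\phi-\eta,\phi+\eta))$ has finite length. Then each $\cP(\phi)$ is an abelian category of finite length, and its simple objects are the \emph{stable} objects of phase $\phi$.

We denote by $\Stab(\mathcal T)$ the set of locally finite stability conditions. By \cite[Proposition 8.1]{Br}, its topology is given by the generalized metric
\[
d(\sigma,\sigma')=\sup_{E\neq0}\Bigl\{|\phi^+_\sigma(E)-\phi^+_{\sigma'}(E)|,\ |\phi^-_\sigma(E)-\phi^-_{\sigma'}(E)|,\ \Bigl|\log\frac{m_\sigma(E)}{m_{\sigma'}(E)}\Bigr|\Bigr\}.
\]
Here $\phi^\pm(E)$ are the extreme phases of the HN factors of $E$, and $m(E)$ is the sum of the values of $|Z|$ on these factors.

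A locally finite stability condition on $D^b(X)$ is \emph{numerical} if $Z$ factors through the numerical Grothendieck group $\mathcal N(X)$. It has the \emph{support property} if $\|[E]\|/|Z(E)|$ is bounded on non-zero semistable objects, for a norm on $\mathcal N(X)_{\mathbb R}$.

\subsection{Restriction functors and induction functors}\label{subsec:ind}

Let $G$ be a finite group. We consider two situations.
\begin{enumerate}
\item[(a)] $\cD=D^b(\md\Lambda)$ and $\widetilde\cD=D^b(\md\Gamma)$, where $\Gamma$ is a finite dimensional strongly $G$-graded algebra with identity component $\Lambda$. For example, $\Gamma$ may be a skew group algebra $\Lambda*G$.
\item[(b)] $\cD=D^b(X)$ and $\widetilde\cD=D^b(\coh^GX)$, where $G$ acts on a projective variety $X$.
\end{enumerate}
In both cases we have functors $\Res\colon\widetilde\cD\to\cD$ and $\Ind\colon\cD\to\widetilde\cD$, each left and right adjoint to the other. For $g\in G$ and a finite dimensional $kG$-module $V$ there are isomorphisms
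\begin{equation}\label{eq:mackey}
\begin{aligned}
\Res\Ind E&\cong\textstyle\bigoplus_{h\in G}hE,&\qquad \Ind(gE)&\cong\Ind E,\\
\Ind\Res E&\cong kG\otimes E,&\Res(V\otimes E)&\cong(\Res E)^{\oplus\dim V}.
\end{aligned}
\end{equation}

Both functors come from faithful exact functors on all modules, or on all quasi-coherent sheaves, and they commute with coproducts. So they extend to the unbounded derived categories of these Grothendieck categories. A complex there has bounded, finitely generated cohomology if and only if its image does.

\begin{definition}[{See \cite{DHL,KKKMM}}]
Let $\Stab_G(\cD)$ consist of those $(Z,\cP)\in\Stab(\cD)$ with $g\cP(\phi)=\cP(\phi)$ and $Z(gE)=Z(E)$ for all $g$, $\phi$ and $E$. Let $\Stab_{\md G}(\widetilde\cD)$ consist of those $(Z,\cP)\in\Stab(\widetilde\cD)$ with $V\otimes\cP(\phi)\subset\cP(\phi)$ and $Z(V\otimes E)=(\dim V)Z(E)$ for all $V$, $\phi$ and $E$.
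\end{definition}

\section{Preliminaries for skyscraper sheaves}\label{sec:sky}

In this section $X$ is a smooth projective variety over $k$.

\subsection{Cuts}

\begin{definition}
A \emph{cut} of $E\in D^b(X)$ is a distinguished triangle $A\to E\to B\to A[1]$ such that $\Hom(A,B[j])=0$ for all $j\leq0$. It is \emph{trivial} if $A=0$ or $B=0$.
\end{definition}

\begin{lemma}\label{lem:stable}
If every cut of $\cO_x$ is trivial, then $\cO_x$ is stable for every locally finite stability condition.
\end{lemma}

\begin{proof}
An HN filtration with at least two factors gives a non-trivial cut. Hence $\cO_x\in\cP(\phi)$ for some $\phi$. Let $S$ be a simple subobject of $\cO_x$ in $\cP(\phi)$. Let $A$ be the largest subobject all of whose composition factors are isomorphic to $S$, and let $B$ be the quotient. Then $\Hom(S,B)=0$, so $A\to\cO_x\to B$ is a cut and $B=0$. If $\cO_x$ has length $m$ in $\cP(\phi)$, we get $1=\chi(\cO_X,\cO_x)=m\chi(\cO_X,S)$. Thus $m=1$.
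\end{proof}

\begin{lemma}\label{lem:curve}
If $A\to\cO_x\to B$ is a non-trivial cut, then $x$ lies on an irreducible curve contained in $\Supp A$.
\end{lemma}

\begin{proof}
Otherwise $x$ is an isolated point of $\Supp A\cup\{x\}$, and this set contains $\Supp B$. The triangle is then the direct sum of a triangle supported at $x$ and a triangle $A'\to0\to B'$. Since $B'[-1]\cong A'$ and $\Hom(A',B'[-1])=0$, we have $A'=B'=0$. So $A$ and $B$ are supported at $x$.

Let $a$ be maximal with $H^a(A)\neq0$, and let $b$ be minimal with $H^b(B)\ne0$. Then
\[
\Hom(A,B[b-a])=\Hom(H^a(A),H^b(B))\neq0,
\]
so $b>a$. By the long exact sequence, $H^a(A)$ embeds in $H^a(\cO_x)$ and $H^b(B)$ is a quotient of $H^b(\cO_x)$. This gives $a=b=0$, a contradiction.
\end{proof}

\subsection{Coverings and twists}

The following lemma is the geometric form of the observation from \cite{KK} recalled in the introduction.

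\begin{lemma}\label{lem:cover}
If $\pi\colon\widetilde X\to X$ is a $p$-covering, then $\pi^*$ sends cuts to cuts.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group. The vector bundle $\pi_*\cO_{\widetilde X}$ is associated with the regular representation $kG$. All composition factors of $kG$ are trivial, so $\pi_*\cO_{\widetilde X}$ is an iterated extension of copies of $\cO_X$. Hence $\pi_*\pi^*B$ is an iterated extension of copies of $B$. It follows that $\Hom(\pi^*A,\pi^*B[j])=\Hom(A,\pi_*\pi^*B[j])=0$ for $j\leq0$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $i\colon Y\to X$ be a closed subscheme, and let $T$ be a sheaf of finite length on $Y$. Let $A_0\to T\to B_0$ be a distinguished triangle in $D^b(Y)$ whose direct image $A\to i_*T\to B$ is a cut. Let $(L_s)_{s\in J}$ be a family of line bundles on $Y$ over a smooth variety $J$, containing the trivial bundle.

If $\nu\colon\widetilde C\to Y$ is the normalization of an irreducible curve $C\subset\Supp A$, then the morphism $J\to\Pic(\widetilde C)$, $s\mapsto\nu^*L_s$, is constant.
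\end{lemma}

\begin{proof}
Put $A_s=i_*(A_0\otimes L_s)$ and $B_s=i_*(B_0\otimes L_s)$. These are the derived fibres of perfect complexes on the smooth variety $X\times J$. Since $T\otimes L_s\cong T$, there are triangles $A_s\to i_*T\to B_s$. By semicontinuity, for $s$ in a dense open subset of $J$ we have
\[
\Hom(A_s,B)=\Hom(A,B_s)=\Hom(A_s,B_s[-1])=0.
\]

Fix such an $s$. The first two equalities show that the morphisms $A\to i_*T$ and $A_s\to i_*T$ factor through each other, say by $u\colon A\to A_s$ and $v\colon A_s\to A$. Then $vu-1$ factors through $B[-1]$ and $uv-1$ factors through $B_s[-1]$. Both therefore vanish, and $A_s\cong A$.

Choose $j$ with $C\subset\Supp H^j(A)$. The quotient $W$ of $\nu^*H^j(A_0)$ by its torsion is a vector bundle of rank $r>0$, and $W\otimes\nu^*L_s\cong W$. Taking determinants shows that $\nu^*L_s$ is $r$-torsion. The morphism $J\to\Pic(\widetilde C)$ thus takes finitely many values on a dense open subset, so it is constant.
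\end{proof}

\begin{corollary}\label{cor:alb}
Let $A\to\cO_x\to B$ be a cut and $\pi\colon\widetilde X\to X$ a $p$-covering. Then $\pi^{-1}(\Supp A)$ has finite image in $\Alb(\widetilde X)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cover}, the pulled back triangle is a cut of the finite length sheaf $\pi^*\cO_x$. Apply Lemma \ref{lem:twist} on $\widetilde X$, with $Y=\widetilde X$ and the Poincar\'e family over $J=\Pic^0(\widetilde X)_{\rm red}$. For every irreducible curve $C\subset\Supp\pi^*A=\pi^{-1}(\Supp A)$, the homomorphism $J\to\Pic^0(\widetilde C)$ is zero. Its dual $\Alb(\widetilde C)\to\Alb(\widetilde X)$ is then zero too. So every curve in $\pi^{-1}(\Supp A)$ is contracted, and the assertion follows.
\end{proof}

\subsection{Lemmas on curves in surfaces}

In this subsection $X$ is a surface. We begin with a version of Mukai's lemma \cite{Mu} for two sheaves.

\begin{lemma}\label{lem:mukai}
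Let $0\to M'\to M\to M''\to0$ and $0\to N'\to N\to N''\to0$ be exact sequences of coherent sheaves with $\Hom(M',N'')=0$ and $\Ext^2(M'',N')=0$. If $\Ext^1(M,N)=0$, then $\Ext^1(M',N')=\Ext^1(M'',N'')=0$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to I'\to I\to I''\to0$ of injective resolutions of $N'$, $N$ and $N''$. Let $W\subset\Hom(M,I)$ be the subcomplex of maps sending $M'$ into $I'$. The quotient complex is $\Hom(M',I'')$, so $H^1(W)$ embeds in $\Ext^1(M,N)=0$. Now take cohomology in the exact sequence
\[
0\to\Hom(M'',I')\to W\to\Hom(M',I')\oplus\Hom(M'',I'')\to0 .\qedhere
\]
\end{proof}

The next lemma is local. For a single module over a reduced curve singularity, it is related to the description of rigid modules in \cite{BIKR}.

\begin{lemma}\label{lem:smith}
Let $(R,\mathfrak m)$ be the local ring of $X$ at a point, and let $f\in R$ be a prime element. Let $N\subset M$ be non-zero finitely generated $R$-modules, killed by a power of $f$, with $\len(M/N)\leq1$. Assume that neither $M$ nor $\Ext^1_R(M,N)$ has a non-zero submodule of finite length. Then at least one of $M$ and $N$ is a direct sum of modules of the form $R/(f^a)$.
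\end{lemma}

\begin{proof}
Choose $t\in\mathfrak m\setminus\mathfrak m^2$ not divisible by $f$. Then $\overline R=R/(t)$ is a discrete valuation ring. Put $e=\len R/(f,t)$. Suppose that a finitely generated module $W$ is killed by a power of $f$ and has no non-zero submodule of finite length. Then $t$ is a non-zero-divisor on $W$, and
\begin{equation}\label{eq:mult}
\len(W/tW)=e\cdot\len_{R_{(f)}}W_{(f)}.
\end{equation}

A module of finite length over a discrete valuation ring has a type, which is a partition. Let $\lambda$ be the type of $M_{(f)}=N_{(f)}$. Let $\mu$ and $\mu'$ be the types of the $\overline R$-modules $M/tM$ and $N/tN$. By \eqref{eq:mult}, the partitions $\mu$, $\mu'$ and $e\lambda=(e\lambda_1,e\lambda_2,\dots)$ have the same size. We write $\trianglelefteq$ for the dominance order.

\emph{Step 1. We have $\mu\trianglelefteq e\lambda$, and equality implies $M\cong\bigoplus_iR/(f^{\lambda_i})$. The same holds for $\mu'$ and $N$.}

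Put $s_j=\sum_{i>j}\lambda_i$. Localizing at $(f)$ shows that the Fitting ideals have the form $\Fitt_j(M)=f^{s_j}\mathfrak a_j$ for ideals $\mathfrak a_j\subset R$. Reducing modulo $t$ gives $\sum_{i>j}\mu_i\geq es_j$, with equality if and only if $\mathfrak a_j=R$. Hence $\mu\trianglelefteq e\lambda$, and in case of equality all Fitting ideals of $M$ are principal.

Assume equality. The module $M$ is torsion of depth one, so it is presented by a square matrix $\Theta$ with non-zero determinant. Let $I_j(\Theta)$ be the ideal of its $j\times j$ minors. As $I_1(\Theta)$ is principal and $R$ is local, some entry $d$ divides all the others. Row and column operations transform $\Theta$ into $(d)\oplus\Theta_1$, where $d$ divides every entry of $\Theta_1$. Then $I_j(\Theta)=d\,I_{j-1}(\Theta_1)$, so the ideals of minors of $\Theta_1$ are again principal. By induction $\Theta$ can be diagonalized. The diagonal entries are powers of $f$ up to units, since a power of $f$ kills $M$. This proves Step 1.

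\emph{Step 2. The partitions $\mu$ and $\mu'$ are comparable.}

We may assume $N\neq M$. By the snake lemma, the kernel and the cokernel of $N/tN\to M/tM$ have length one. So $\mu$ and $\mu'$ both arise by adding one box to the type of the image. Two such partitions are comparable.

\emph{Step 3. One of $\mu$ and $\mu'$ equals $e\lambda$.}

For partitions $\alpha$ and $\beta$ put $\langle\alpha,\beta\rangle=\sum_{i,j}\min(\alpha_i,\beta_j)$. This is the length of the module of homomorphisms between modules of types $\alpha$ and $\beta$. Put $W=\Hom_R(M,N)$. Since $t$ is a non-zero-divisor on $N$ and on $\Ext^1_R(M,N)$, we have $W/tW\cong\Hom_{\overline R}(M/tM,N/tN)$. Applying \eqref{eq:mult} to $W$ gives
\begin{equation}\label{eq:pair}
\langle\mu,\mu'\rangle=e\langle\lambda,\lambda\rangle=\langle e\lambda,e\lambda\rangle.
\end{equation}

The number $\sum_i\min(\alpha_i,c)$ counts the boxes in the first $c$ columns of $\alpha$. Hence $\langle\alpha,\beta\rangle$ weakly decreases when $\alpha$ increases in the dominance order. Moreover,
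\[
\langle\alpha,\alpha\rangle=|\alpha|+2\sum_{j\geq1}\sum_{i>j}\alpha_i
\]
strictly decreases when $\alpha$ strictly increases. Let $\kappa$ be the larger of $\mu$ and $\mu'$. Then
\[
\langle\mu,\mu'\rangle\geq\langle\kappa,\kappa\rangle\geq\langle e\lambda,e\lambda\rangle,
\]
and \eqref{eq:pair} forces $\kappa=e\lambda$. The lemma now follows from Step 1.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $F'\subset F$ be pure one-dimensional sheaves whose support is an irreducible curve $C$. If $\len(F/F')\leq1$ and $\Ext^1(F,F')=0$, then $C\cong\mathbb P^1$.
\end{lemma}

\begin{proof}
Sheaves supported on $C$ have no $H^2$. The local-to-global spectral sequence therefore gives
\[
H^1(X,\sHom(F,F'))=0,\qquad H^0(X,\sExt^1(F,F'))=0.
\]
In particular, $\sExt^1(F,F')$ has no non-zero subsheaf of finite length.

At the generic point $\eta$ of $C$ we have $F'_\eta=F_\eta$. So a germ of a homomorphism $F\to F'$ induces an endomorphism of the non-zero $k(C)$-vector space $F_\eta\otimes k(C)$. Taking its trace defines an $\cO_X$-linear map $\operatorname{tr}$ from $\sHom(F,F')$ to the sheaf of rational functions on $C$. This map is surjective at $\eta$.

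We claim that $\operatorname{tr}$ takes values in $\cO_C$. Let $y\in C$, and let $f\in R=\cO_{X,y}$ be an equation of $C$. It is prime because $C$ is integral. By Lemma \ref{lem:smith}, one of $F_y$ and $F'_y$, say $Q$, is a direct sum of modules $R/(f^a)$. A homomorphism $F_y\to F'_y$ induces an endomorphism of $Q$, and its trace can be computed on the free $\cO_{C,y}$-module $Q/fQ$. This proves the claim.

The image of $\operatorname{tr}$ is thus a non-zero ideal sheaf $\mathcal I\subset\cO_C$. It is a quotient of $\sHom(F,F')$, so $H^1(\mathcal I)=0$. Since $\cO_C/\mathcal I$ has finite length, $H^1(\cO_C)=0$. An integral projective curve of arithmetic genus zero is isomorphic to $\mathbb P^1$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $A\to\cO_x\to B$ be a cut on a surface $X$ with $\Supp A\neq X$. Then every irreducible curve $C\subset\Supp A$ is smooth and rational.
\end{proposition}

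\begin{proof}
As in \cite{IU}, consider the spectral sequence
\[
E_2^{a,b}=\bigoplus_j\Ext^a(H^j(A),H^{j+b}(B))\ \Longrightarrow\ \Hom(A,B[a+b]).
\]
It is concentrated in $0\leq a\leq2$, so $E_2^{1,b}=E_\infty^{1,b}$. As $\Hom(A,B)=0$, we get $E_2^{1,-1}=0$.

Choose $j$ with $C\subset\Supp H^j(A)$, and put $M=H^j(A)$ and $N=H^{j-1}(B)$. Then $\Ext^1(M,N)=0$. The connecting map $N\to M$ has kernel and cokernel of length at most one.

Let $M_0\subset M$ and $N_0\subset N$ be the largest subsheaves of finite length, and let $\overline M$ and $\overline N$ be the quotients. These are pure of dimension one. Thus $\Hom(M_0,\overline N)=0$, and by Serre duality $\Ext^2(\overline M,N_0)=\Hom(N_0,\overline M\otimes\omega_X)^*=0$. Lemma \ref{lem:mukai} gives $\Ext^1(\overline M,\overline N)=0$. The induced map $\overline N\to\overline M$ is injective, with cokernel of length at most one.

Let $F\subset\overline M$ and $F'=F\cap\overline N$ be the largest subsheaves of $\overline M$ and $\overline N$ supported on $C$. The quotients $\overline M/F$ and $\overline N/F'$ have no non-zero subsheaves of finite length, and their supports do not contain $C$. Hence
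\[
\Hom(F,\overline N/F')=0,\qquad \Ext^2(\overline M/F,F')=\Hom(F',(\overline M/F)\otimes\omega_X)^*=0.
\]
Lemma \ref{lem:mukai} gives $\Ext^1(F,F')=0$. Since $F\ne0$ and $\len(F/F')\leq1$, Lemma \ref{lem:trace} applies.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first prove the results on skyscraper sheaves.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
(1) Suppose that $A\to\cO_x\to B$ is a non-trivial cut. The Albanese morphism of $\widetilde X$ is not constant, so $\Supp A\neq X$ by Corollary \ref{cor:alb}. By Lemma \ref{lem:curve} and Proposition \ref{prop:smooth}, $x$ lies on a smooth rational curve, contrary to the assumption. So every cut of $\cO_x$ is trivial, and Lemma \ref{lem:stable} applies.

(2) By (1), each $\cO_x$ is stable, say of phase $\phi_x$. The $\cO_x$ have the same numerical class, so the $\phi_x$ are congruent modulo $2\mathbb Z$.

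The sheaf $\cO_X$ is an iterated extension of stable objects. One of them, say $E$ of phase $\psi$, has a cohomology sheaf $H^j(E)$ of positive rank. Then $\Hom(E,\cO_x[-j])\neq0$ for general $x$, and hence for all $x$ by semicontinuity. Serre duality gives $\Hom(\cO_x[-j],E[2])\neq0$. The stable object $E$ is not a shift of $\cO_x$, so
\[
\psi<\phi_x-j<\psi+2.
\]
Therefore $\phi_x$ is independent of $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
Suppose that $X$ contains no smooth rational curve. By Theorem \ref{thm:surface}, $\Stab_{\mathcal N}(X)$ equals its geometric locus. For any smooth projective complex surface, this locus is connected \cite{De} and contractible \cite{Re}.

The converse follows from known constructions. Let $C\subset X$ be a smooth rational curve. If $C^2<0$, then $C$ can be contracted to a point of a normal projective surface, and there are elements of $\Stab_{\mathcal N}(X)$ for which the sheaves $\cO_x$, $x\in C$, are not stable. This is due to Toda \cite{To} for $C^2=-1$ and to Tramel--Xia \cite{TX} for $C^2\leq-2$; see also \cite{Vi}.

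If $C^2\geq0$, then $C$ is nef and $K_X\cdot C<0$, so $X$ is birationally ruled. By the previous case we may assume that $X$ is minimal. Being irregular, it is then a $\mathbb P^1$-bundle $\rho\colon X\to S$ over a curve. There is a semiorthogonal decomposition
\[
D^b(X)=\langle\rho^*D^b(S)\otimes\cO_\rho(-1),\ \rho^*D^b(S)\rangle.
\]
Put $\mathcal A_1=\rho^*(\coh S)\otimes\cO_\rho(-1)[2]$ and $\mathcal A_2=\rho^*(\coh S)$. Then $\Hom(\mathcal A_1,\mathcal A_2[j])=0$ for $j\leq1$. So the hearts glue \cite[Lemma 2.1]{CP}, and the glued heart is $\mathcal A_1\oplus\mathcal A_2$. Slope stability on the two summands defines an element of $\Stab_{\mathcal N}(X)$. The sheaf $\cO_x$ is indecomposable and lies in neither component of the decomposition, so it is not semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Suppose that $A\to\cO_x\to B$ is a non-trivial cut, and put $\Sigma=\Supp A$. By Corollary \ref{cor:alb} we have $\dim\Sigma\leq1$. By Lemma \ref{lem:curve}, $\Sigma$ contains an irreducible curve $C$ through $x$.

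The subcategory of $D^b(X)$ with support in $\Sigma$ is equivalent to the bounded derived category of coherent sheaves supported on $\Sigma$. So $A\to\cO_x$ is represented by a map of bounded complexes of such sheaves. All their terms are killed by one power of the ideal of $\Sigma$. Hence the cut is the direct image of a triangle on a one-dimensional closed subscheme $Y\subset X$.

The Picard scheme of $Y$ is smooth, with tangent space $H^1(\cO_Y)$, and it carries a universal line bundle \'etale locally \cite[Chapter 8]{BLR}. Apply Lemma \ref{lem:twist} to a connected \'etale neighbourhood $J$ of the identity. It shows that the differential $H^1(\cO_Y)\to H^1(\cO_{\widetilde C})$ is zero. This map is also surjective, because $\cO_Y\to\nu_*\cO_{\widetilde C}$ has cokernel of finite length and $H^2$ vanishes on $Y$. Thus $C$ is rational, a contradiction.

The first assertion now follows from Lemma \ref{lem:stable}. For the second we use \cite[Proposition 2.9]{FLZ}: if all skyscraper sheaves on a smooth projective complex variety are stable for a numerical stability condition, then they have the same phase.
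\end{proof}

We turn to Theorem \ref{thm:transfer}. The following lemma adapts the method of \cite[Section 2.1]{Po}. Its proof uses no averaging over $G$.

\begin{lemma}\label{lem:induce}
Let $\Phi\colon\mathcal S\to\mathcal T$ be one of the functors $\Res$ and $\Ind$, and let $\Psi$ be the other. Let $(Z,\cP)\in\Stab(\mathcal T)$ satisfy $\Phi\Psi\cP(\phi)\subset\cP(\phi)$ for all $\phi$. Put
\[
\cP'(\phi)=\{E\in\mathcal S\mid\Phi E\in\cP(\phi)\}.
\]
Then $(Z\circ\Phi,\cP')\in\Stab(\mathcal S)$, and $\Phi$ preserves HN filtrations.
\end{lemma}

\begin{proof}
We work in the unbounded derived categories of Section \ref{subsec:ind}. By \cite[Proposition 3.2]{AJS}, the closure of any set of objects under coproducts, extensions and $[1]$ is the aisle of a t-structure.

Fix $a\in\mathbb R$. Let $\mathcal U$ be the aisle generated by $\cP((a,\infty))$, and let $\mathcal V$ be the aisle generated by $\Psi\cP((a,\infty))$. Since $\cP((-\infty,a])\subset\mathcal U^\perp$, the $\mathcal U$-truncation of an object of $\mathcal T$ is its HN truncation at $a$.

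The assumption gives $\Phi\mathcal V\subset\mathcal U$, and adjunction gives $\Phi(\mathcal V^\perp)\subset\mathcal U^\perp$. So $\Phi$ sends the $\mathcal V$-truncation triangle $E'\to E\to E''$ of $E\in\mathcal S$ to the HN truncation triangle of $\Phi E$. In particular $\Phi E',\Phi E''\in\mathcal T$, and hence $E',E''\in\mathcal S$. As $\Phi$ kills no non-zero object, we obtain
\[
E\in\mathcal V\iff\Phi E\in\cP((a,\infty)),\qquad
E\in\mathcal V^\perp\iff\Phi E\in\cP((-\infty,a]).
\]

Taking $a$ between two given phases proves the Hom-vanishing axiom for $\cP'$. Taking $a$ between the two lowest phases of $\Phi E$, and using induction on the number of its HN factors, gives an HN filtration of $E$ which $\Phi$ preserves. The remaining axiom is clear.

Finally, $\Phi$ sends strict short exact sequences in $\cP'(I)$ to such sequences in $\cP(I)$, and it sends non-zero objects to non-zero objects. So local finiteness is inherited.
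\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $(Z,\cP)\in\Stab_G(\cD)$. By \eqref{eq:mackey}, Lemma \ref{lem:induce} applies to $\Phi=\Res$, and the resulting stability condition lies in $\Stab_{\md G}(\widetilde\cD)$.

Conversely, let $(\widetilde Z,\widetilde\cP)\in\Stab_{\md G}(\widetilde\cD)$. By \eqref{eq:mackey}, the lemma applies to $\Phi=\Ind$, and the result lies in $\Stab_G(\cD)$. We normalize its central charge to be $|G|^{-1}\widetilde Z\circ\Ind$.

By \eqref{eq:mackey} again, each composite of these two maps preserves the central charge, and it produces a slicing containing the original one. So the maps are mutually inverse. Since $\Phi$ preserves HN filtrations, we have $\phi^\pm(E)=\phi^\pm(\Phi E)$ and $m(E)=m(\Phi E)$, up to the constant normalizing factor for $m$. Hence neither map increases $d$, and both are isometries.

If $G$ is a $p$-group, then $V\otimes E$ is an iterated extension of $\dim V$ copies of $E$, for every $V$ and $E$. Each $\widetilde\cP(\phi)$ is closed under extensions and $\widetilde Z$ is additive. So every element of $\Stab(\widetilde\cD)$ lies in $\Stab_{\md G}(\widetilde\cD)$.
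\end{proof}

\section{Applications and Examples}\label{sec:ex}

\begin{example}\label{ex:bielliptic}
Let $S$ be a complex bielliptic surface. Its Albanese morphism is a smooth elliptic fibration over an elliptic curve, so it is not finite. There is no rational curve on $S$, since such a curve would lift to the abelian surface covering $S$. By Corollary \ref{cor:complex}, $\Stab_{\mathcal N}(S)$ is contractible and consists of geometric stability conditions. Thus the component found in \cite{De} is the only one.

For $n\geq3$, let $X=S\times E^{n-2}$, where $E$ is an elliptic curve. Then $X$ carries stability conditions \cite{Liu}, contains no rational curve, and has Albanese fibres of dimension one. By Theorem \ref{thm:higher}, the question of Fu, Li and Zhao has a negative answer in dimension $n$.
\end{example}

\begin{example}
Let $X$ be a complex elliptic surface over a curve of positive genus. Assume that all fibres are irreducible and that at least one is nodal, as for a general non-isotrivial Weierstrass fibration. The rational curves on $X$ lie in fibres and are singular. So $X$ contains rational curves, but every numerical stability condition on $X$ is geometric.
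\end{example}

\begin{example}\label{ex:trivial}
We prove Theorem \ref{thm:trivial}. Let $p>0$, and choose distinct $a_1,a_2,a_3\in k$. Let $C$ be the smooth projective curve with function field $k(t,y_1,y_2,y_3)$, where
\[
y_i^p-y_i=(t-a_i)^{-(p+1)}\qquad(i=1,2,3).
\]
The $i$-th equation defines a cyclic covering of $\mathbb P^1$ of genus $p(p-1)/2\geq1$, ramified exactly over $a_i$. Hence $C$ has positive genus, and $C\to\mathbb P^1$ is Galois with group $G=\mathbb F_p^3$. The non-trivial point stabilizers are the three coordinate lines $\mathbb F_pe_i$.

Define $\theta\in GL_3(\mathbb F_p)$ by
\[
\theta e_1=e_1+e_2,\qquad\theta e_2=e_2+e_3,\qquad\theta e_3=e_1+e_2+e_3.
\]
It sends no coordinate line to a coordinate line. So the action $g(c,c')=(gc,\theta(g)c')$ on $C\times C$ is free. The quotient $X$ is a smooth projective surface, and $C\times C\to X$ is a $p$-covering with $\dim\Alb(C\times C)>0$. A non-constant morphism $\mathbb P^1\to X$ would lift to $C\times C$, so $X$ contains no rational curve. By Theorem \ref{thm:surface}, every numerical stability condition on $X$ is geometric. Such stability conditions exist by \cite{Ko}.

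It remains to show that $\Alb(X)=0$. A morphism from $X$ to an abelian variety pulls back to $C\times C$ as $(c,c')\mapsto f_1(c)+f_2(c')$. Invariance under $G$ implies that $f_1(gc)-f_1(c)$ is independent of $c$, so it defines a homomorphism on $G$. This homomorphism vanishes on the point stabilizers, and they generate $G$. Hence $f_1$ factors through $C/G=\mathbb P^1$ and is constant. The same argument applies to $f_2$.
\end{example}

\begin{example}
Let $N$ be a normal subgroup of a finite group $H$ such that $G=H/N$ is a $p$-group. Then $kH$ is strongly $G$-graded with identity component $kN$. Theorem \ref{thm:transfer} gives
\[
\Stab(D^b(\md kH))\cong\Stab_G(D^b(\md kN)).
\]
This is the analogue for stability conditions of the poset isomorphism in \cite{KK}, and it needs no finiteness assumption. Similarly, $\Stab(D^b(X))\cong\Stab_G(D^b(\widetilde X))$ for a $p$-covering $\widetilde X\to X$ with group $G$.
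\end{example}

\begin{remark}
We do not decide which \emph{regular} complex surfaces carry non-geometric stability conditions. If $H^1(X,\cO_X)=0$ and $\mathcal I_x$ is the ideal sheaf of $x$, then $\cO_X\to\cO_x\to\mathcal I_x[1]$ is a non-trivial cut. So Lemma \ref{lem:stable} cannot be used for these surfaces. In particular, we leave open whether the complex Beauville-type surfaces of \cite{De} behave like the surface in Example \ref{ex:trivial}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AJS} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and M. J. Souto Salorio, \emph{Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{Br} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
\bibitem{BIKR} I. Burban, O. Iyama, B. Keller and I. Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008).
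\bibitem{CP} J. Collins and A. Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. 14 (2010).
\bibitem{De} H. Dell, \emph{Stability conditions on free abelian quotients}, arXiv:2307.00815.
\bibitem{DHL} H. Dell, E. Heng and A. M. Licata, \emph{Fusion-equivariant stability conditions and Morita duality}, arXiv:2311.06857.
\bibitem{FLZ} L. Fu, C. Li and X. Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{GKR} A. L. Gorodentsev, S. A. Kuleshov and A. N. Rudakov, \emph{t-stabilities and t-structures on triangulated categories}, Izv. Math. 68 (2004).
\bibitem{IU} A. Ishii and H. Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).
\bibitem{KO} K. Kawatani and S. Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.
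\bibitem{KKKMM} Y. Kimura, R. Koshio, Y. Kozakai, H. Minamoto and Y. Mizuno, \emph{$\tau$-tilting theory and silting theory of skew group algebra extensions}, arXiv:2407.06711.
\bibitem{Ko} N. Koseki, \emph{On the Bogomolov--Gieseker inequality in positive characteristic}, Int. Math. Res. Not. IMRN.
\bibitem{KK} R. Koshio and Y. Kozakai, \emph{On support $\tau$-tilting modules over blocks covering cyclic blocks}, arXiv preprint, 2020.
\bibitem{Liu} Y. Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. 770 (2021).
\bibitem{Ma} E. Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. 14 (2007).
\bibitem{MMS} E. Macr\`i, S. Mehrotra and P. Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. 18 (2009).
\bibitem{Mu} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.
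\bibitem{Ok} S. Okawa, \emph{Semiorthogonal indecomposability of minimal irregular surfaces}, preprint, 2023.
\bibitem{Pi} D. Pirozhkov, \emph{Admissible subcategories supported on curves}, preprint.
\bibitem{Po} A. Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).
\bibitem{Re} N. Rekuski, \emph{Contractibility of the geometric stability manifold of a surface}, arXiv:2310.10499.
\bibitem{To} Y. Toda, \emph{Stability conditions and birational geometry of projective surfaces}, Compos. Math. 150 (2014).
\bibitem{TX} R. Tramel and B. Xia, \emph{Bridgeland stability conditions on surfaces with curves of negative self-intersection}, Adv. Geom. 22 (2022).
\bibitem{Vi} N. Vilches, \emph{Stability conditions on surfaces and contractions of curves}, preprint, 2025.
\end{thebibliography}

\end{document}
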